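\documentclass[11pt,oneside]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\vs}{\varsigma}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}

\title{Optimal rates for learning the smoothness of noisy curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the minimax rate for estimating the local regularity of a stochastic process from $N$ independent trajectories, each observed with noise at $M$ random times. The upper and lower bounds are non-asymptotic and match up to constants, including their dependence on the confidence level. If the regularity $\vs$ is constant on a fixed interval, and the local expansion of the mean squared increments has a relative remainder of order $\beta$, the rate is
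\[
(NM^2)^{-\beta/(2\beta+4\vs+1)}+\frac{1}{\sqrt N\,\log(e+M^{4\beta}N^{-4\vs-1})}.
\]
We also obtain the optimal rate in a pointwise model, where the regularity may vary with time. Two measurements per curve suffice. The design density is unknown and need not be continuous, only fourth moments are used, and the trajectories may be differentiable. Adaptation to $\beta$ costs an iterated logarithm, which cannot be avoided for sparse designs.
\end{abstract}

\tableofcontents

\section{Introduction}

Functional data usually reach the statistician as noisy values of random curves at scattered times. The smoothness of these curves governs how well they, their mean and their covariance can be recovered, and it is rarely known. Golovkine, Klutchnikoff and Patilea \cite{GKP22} showed that it can be learned from a sample of curves, and their idea underlies several adaptive procedures \cite{GKP25,MPV,WPK}. These works give upper bounds which require the number of points per curve to grow. In this paper we determine the best possible accuracy, whatever the number of points per curve.

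Let $X_1,\dots,X_N$ be independent copies of a process $X=(X_t:t\in[0,1])$ with continuous trajectories. We observe the pairs $(Y_{ij},T_{ij})$, where
\begin{equation}\label{model}
Y_{ij}=X_i(T_{ij})+\sigma\big(X_i(T_{ij}),T_{ij}\big)\,\varepsilon_{ij},\qquad 1\le i\le N,\quad 1\le j\le M.
\end{equation}
The times $T_{ij}$ have an unknown density $f$, the $\varepsilon_{ij}$ are standardized errors, and the function $\sigma$ is unknown. Random numbers of points are treated in Corollary~\ref{cor}. Informally, $X$ has regularity $\vs=d+H$ at $t_0$ if its $d$-th derivative satisfies
\begin{equation}\label{informal}
\EE\big[(X^{(d)}_u-X^{(d)}_v)^2\big]=L^2|u-v|^{2H}\{1+O(|u-v|^\beta)\}\qquad\text{for $u,v$ near $t_0$.}
\end{equation}

Theorem 1 of \cite{GKP22} concerns $d=0$, a $\beta_f$-H\"older density, and a large mean number $\mu$ of points per curve. With $b=\min(\beta,\beta_fH/2)$, the best accuracy it yields at a fixed confidence level is of order
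\begin{equation}\label{old}
N^{-b/(2b+4H)}+\mu^{-4b/\{4+\beta_f(2H+\beta)\}}.
\end{equation}
Our first aim is to replace \eqref{old} by the optimal rate, under the same assumptions. For instance, if $H=1/2$, $\beta=\beta_f=1$ and $\mu=N$, then \eqref{old} is of order $N^{-1/10}$, while the optimal rate is $1/(\sqrt N\log N)$. Our second aim is to cover the whole range of designs and regularities. If $H=1/2$, $\beta=1$, and \eqref{informal} holds on a fixed interval, two points per curve already give the optimal rate $N^{-1/5}$. Such sparse designs are beyond the reach of the earlier methods, as noted in \cite[Section 1.1]{WPK}.

Section~\ref{sec:est} presents the estimator, its concentration bound (Theorem~\ref{thm:up}) and the matching lower bound (Theorem~\ref{thm:low}). Section~\ref{sec:ad} deals with adaptation to $\beta$. All proofs are in the Appendix.

\section{Local regularity estimation}\label{sec:est}

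Throughout, we fix an integer $\bar d\ge0$, a compact set $\cS\subset(0,\bar d+1]\setminus\{1,\dots,\bar d\}$ of possible regularities, numbers $0<\beta_0<\beta_1$, and a bound $K\ge1$. The letters $c,C$ denote positive constants which may change from line to line and, unless stated otherwise, depend only on these quantities. We write $a\asymp b$ for $ca\le b\le Ca$. Each $s\in\cS$ is written $s=d+H$, with $d$ an integer and $H\in(0,1]$. The setting of \cite[Theorem 1]{GKP22} corresponds to $\bar d=0$ and $\cS=[H_{\min},1]$.

\subsection{The methodology}\label{sec:meth}

Let $J\subset[0,1]$ be a closed interval of length $\Delta$ containing $t_0$. We treat two models together. They differ by the gauge $\varrho(u,v)$ which replaces $|u-v|$ in the remainder of \eqref{informal}. The table also defines two quantities $\cM$ and $p=p(\vs)$ that enter the rates.
\[
\begin{array}{l|ccc}
 & \varrho(u,v) & \cM & p(\vs)\\ \hline
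\text{homogeneous model} & |u-v| & M^2\Delta & 4\vs+1\\
\text{pointwise model} & \operatorname{diam}\{u,v,t_0\} & M^2 & 4\vs+2
\end{array}
\]
The homogeneous model is that of \cite{GKP22}. The pointwise model is larger and lets the regularity vary around $t_0$.

The idea is to estimate, at a scale $h$, an energy of order $h^{2\vs}$ from products of two measurements on the same curve. A single curve may carry almost no information at this scale. We therefore build difference operators on the \emph{pooled} design, and only then split them among the curves. This cancels the smooth part of the signal exactly, without estimating $f$.

\paragraph{The energy at scale $h$.}
Consider a block of $n$ curves, and let $m=\lfloor M/2\rfloor$. The observations with $j\le m$ form the \emph{first sample}, and those with $m<j\le2m$ the \emph{second sample}. For $h\le\Delta$, the \emph{cells} are $Q=\lfloor\Delta/h\rfloor$ non-overlapping subintervals of $J$ of length $h$ in the homogeneous model. In the pointwise model there is $Q=1$ such cell, and it contains $t_0$. In both models $\varrho\le h$ within a cell. For $s=d+H$, define
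\[
G_s(u)=\frac{(-1)^{d+1}\,\Gamma(2H+1)}{2\,\Gamma(2s+1)}\,|u|^{2s},
\qquad\text{so that}\qquad
\partial_u^d\partial_v^d\,G_s(u-v)=-\tfrac12|u-v|^{2H}.
\]
The \emph{slots} of $[0,1]$ are the intervals of half-length $\rho$ centered at $u_a^*=(a-1/2)/(\bar d+2)$, $1\le a\le\bar d+2$. The small constant $\rho$ is fixed in Lemma~\ref{lem:alpha}. If $u=(u_a)$ has one point in each slot, let $\Lambda_u$ be the signed measure with mass $\prod_{b\ne a}(u_a-u_b)^{-1}$ at $u_a$. This is the divided difference at $u$, and it annihilates polynomials of degree at most $\bar d$. Slots and divided differences are carried to each cell by the increasing affine map, without changing the masses. Let $C_0=800(\bar d+2)K/\rho$.

\emph{Case 1: $nmh\ge C_0$.} Let $R=\lceil\rho nmh/K\rceil$. A cell is \emph{good} if each of its slots contains at least $R$ times from each of the two samples, all curves being pooled. In a good cell $q$, form $R$ tuples from the first sample, the $l$-th tuple consisting of the $l$-th leftmost time in each slot. Let $\nu_q$ be the average of the $R$ divided differences at these tuples. Define $\nu_q'$ in the same way from the second sample, and set
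\[
Z_{iq}=n\sum_{j\le m}\nu_q(\{T_{ij}\})\,Y_{ij},\qquad Z'_{iq}=n\sum_{m<j\le 2m}\nu'_q(\{T_{ij}\})\,Y_{ij}.
\]
With $q$ running over the $Q'$ good cells, let
\[
\hat\theta(h)=\frac1{nQ'}\sum_{i,q}Z_{iq}Z'_{iq},\qquad
a_h(s)=\frac{h^{-2s}}{Q'}\sum_q\iint G_s(u-v)\,d\nu_q(u)\,d\nu_q'(v).
\]

\emph{Case 2: $nmh<C_0$.} Here a \emph{pair} consists of a first-sample observation $(Y,T)$ and a second-sample observation $(Y',T')$ from the same curve and the same cell. It is \emph{long} if $T$ is in the first quarter of the cell and $T'$ in the last one. It is \emph{short} if both are in the second quarter. For each curve and cell, keep at most one pair of each type, the one with the smallest indices. Let $\hat\theta(h)$ be the average of $(Y-Y')^2$ over the long pairs minus its average over the short pairs. Define $a_h(s)$ likewise, with $|(T-T')/h|^{2s}$ in place of $(Y-Y')^2$.

If an average is empty, or if $\hat\theta(h)\le0$, we reset $\hat\theta(h)=1$. In the former case we also set $a_h\equiv1$. The function $a_h$ is computed from the design alone. By Lemma~\ref{lem:alpha}, there is a constant $C_1\ge1$ such that $\log a_h$ is bounded by $C_1$ and $C_1$-Lipschitz on $\cS$.

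\paragraph{The estimator.}
We will show that $\hat\theta(h)\approx L^2h^{2\vs}a_h(\vs)$. For two scales $h<h'$, let $\hat s(h,h')$ be the smallest minimizer over $s\in\cS$ of
\begin{equation}\label{contrast}
\left|\log\frac{\hat\theta(h')}{\hat\theta(h)}-2s\log\frac{h'}h-\log\frac{a_{h'}(s)}{a_h(s)}\right|.
\end{equation}
Fix a confidence parameter $x\ge1$ and put
\[
\cN=\cM N/x,\qquad \bar p=2\beta_1+4\bar d+6,\qquad h_0=\cN^{-1/\bar p},\qquad k=\lceil\{12+6\log(2+\beta_1)\}x\rceil .
\]
Form $2k$ disjoint blocks of $n=\lfloor N/(2k)\rfloor$ curves. The pilot $\tilde\vs$ is the median of $\log\hat\theta(h_0)/(2\log h_0)$ over the first $k$ blocks, projected on $[0,\bar d+1]$. With $\tilde p=p(\tilde\vs)$, set
\begin{equation}\label{scales}
h'=\cN^{-1/(2\beta+\tilde p)},\qquad h=e^{-2C_1}\min\big(h',\cM^{-1/\tilde p}\big).
\end{equation}
Our estimator $\hat\vs_\beta$ is the median of $\hat s(h,h')$ over the last $k$ blocks. It requires no knowledge of $\vs$, $L$, $f$ or $\sigma$. For dense designs the two scales are far apart, which gains a logarithmic factor.

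\medskip
Several ingredients are classical. Comparing filtered energies at different scales goes back to \cite{IL,KW}. Products of distinct measurements are the usual way of removing noise from covariance estimates \cite{YMW}, and the median over blocks is due to \cite{NY}. For one noisy path of a fractional Brownian motion, optimal rates are given in \cite{GH,Sz}. For one noiseless multifractional path, see \cite{SH,MW}. Rates driven by a second-order exponent such as $\beta$ are familiar for tail indices \cite{HW} and long memory \cite{GRS}.

The works closest to ours after \cite{GKP22} are \cite{GKP25,MPV,WPK}, which first smooth each curve. Theorem 1 of \cite{GKP25} gives an accuracy equal to a negative power of $\log\mu$. In our notation, Theorem 1 of \cite{MPV} gives at best $\min(N,\mu^\tau)^{-\beta/(2\beta+4H)}$, where $\mu^{-\tau}$ is the quadratic risk of the presmoother. These papers also allow common designs, and \cite{MPV} allows dependent curves. We do not treat those situations. On the other hand, we know of no earlier minimax lower bound in the replicated model~\eqref{model}.

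\subsection{Concentration bounds for the local regularity estimator}

Write $\|\cdot\|_4$ for the $L^4$ norm. For $\beta\in[\beta_0,\beta_1]$, and for either model, let $\cP(\beta)$ be the set of laws of the data which satisfy the following assumptions.

\begin{itemize}
\item[(A1)] $M\ge2$. The curves, the times and the errors are three independent i.i.d.\ samples, and $f\ge1/K$ on $J$.
\item[(A2)] $\EE\varepsilon=0$, $\EE\varepsilon^2=1$, $\|\varepsilon\|_4\le K$, $|\sigma|\le K$, and $\|X_t\|_4\le K$ for $t\in J$.
\item[(A3)] For some $\vs=d+H\in\cS$ and $L\in[1/K,K]$, the trajectories are $C^d$ on $J$ and, for $u,v\in J$,
\[
\|X^{(d)}_u-X^{(d)}_v\|_4\le K\varrho(u,v)^H,\qquad
\Big|\EE\big[(X^{(d)}_u-X^{(d)}_v)^2\big]-L^2|u-v|^{2H}\Big|\le K\varrho(u,v)^{2H+\beta}.
\]
\item[(A4)] In the homogeneous model, if $\vs<1/4$, the function $\sigma$ is constant.
\end{itemize}

Suppose that \eqref{informal} holds with Lipschitz functions $H_u$, $L_u$ in place of $H$, $L$, and with remainder exponent $\beta'$, as for multifractional processes. Then, for small $\Delta$, the second bound in (A3) holds in the pointwise model for any $\beta\le\beta'$ with $\beta<1$.

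Define
\begin{equation}\label{rate}
B=\cN^{-\beta/(2\beta+p)},\qquad z=\frac{\sqrt{x/N}}{B},\qquad
r=r(\vs,\beta)=B+\frac{\sqrt{x/N}}{\log(e+z)} .
\end{equation}

\begin{theorem}\label{thm:up}
There are constants $C_*$ and $C$ such that the following holds in both models. Suppose that
\begin{equation}\label{adm}
x\ge1,\qquad N\ge C_*x,\qquad \Delta\ge\cN^{-1/\bar p}.
\end{equation}
Then, for every $\beta\in[\beta_0,\beta_1]$ and every law in $\cP(\beta)$,
\[
\PP\big(|\hat\vs_\beta-\vs|>C\,r(\vs,\beta)\big)\le e^{-x}.
\]
\end{theorem}

Since $z^{4\beta+2p}=\cM^{2\beta}(x/N)^p$, there are two regimes. In the \emph{sparse} regime, $\cM\le(N/x)^{p/(2\beta)}$, the rate is $B$. It depends on $N$ and $M$ only through $NM^2$, the order of the number of within-curve pairs. In the \emph{dense} regime the second term of $r$ dominates, and more points per curve bring only a logarithmic improvement. For fixed $x$ and $\Delta$, the homogeneous model gives the rate stated in the abstract.

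The last condition in \eqref{adm} only excludes windows that shrink polynomially fast. A restriction of the form $x\le CN$ is necessary. Indeed, $\cP(\beta)$ contains laws, with different regularities, under which $X\equiv0$ with probability $1/2$. Under each of them, all the curves vanish with probability $2^{-N}$.

We now return to Assumptions (H1)--(H6) of \cite{GKP22}. There, the numbers of points $M_i$ are i.i.d.\ with mean $\mu$ and $\PP(|M_i-\mu|>s)\le e^{-\gamma_0s}$. The window has length of order $1/\log\mu$, and $f$ is H\"older continuous on it, with $f(t_0)>0$. The errors are i.i.d.\ and sub-Gaussian. Condition (A3) holds in the homogeneous model with $d=0$ and sub-Gaussian increments. No moment of $X_t$ itself is assumed.

\begin{corollary}\label{cor}
Let Assumptions (H1)--(H6) of \cite{GKP22} hold with $H\in[H_{\min},1]$, and let $\mu$ be sufficiently large. There is a constant $C$, depending only on $H_{\min}$ and the constants in those assumptions, such that for $1\le x\le N/C$ some estimator $\hat H$ satisfies
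\[
\PP\big(|\hat H-H|>Cr\big)\le e^{-x},
\]
where $r$ is given by \eqref{rate} with $\cM=\mu^2/\log\mu$ and $p=4H+1$.
\end{corollary}

In particular, accuracy $\log^{-2}\mu$ with probability $1-e^{-\mu}$ is obtained as soon as $N\ge C\mu\log^2\mu$, for a possibly larger $C$. This is the guarantee used for adaptive smoothing in \cite{GKP22}, where Corollary 1 requires $N\ge\mu^{1+b}$ for some $b>0$.

\subsection{Lower bounds}

\begin{theorem}\label{thm:low}
Let $\vs$ be an interior point of $\cS$. There are positive constants $K_0,c,C$, depending only on $\vs,\cS,\beta_0,\beta_1$, such that the following holds in both models. If $K\ge K_0$, $\beta\in[\beta_0,\beta_1]$ and \eqref{adm} holds, then every estimator $\hat\vs$ satisfies
\[
P\big(|\hat\vs-\vs(P)|\ge c\,r(\vs,\beta)\big)\ge\tfrac14e^{-x}
\]
for some $P\in\cP(\beta)$ whose regularity satisfies $|\vs(P)-\vs|\le C\,r(\vs,\beta)$.
\end{theorem}

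One has $r\le C/\log\cN$, as seen by distinguishing $z\le B^{-1/2}$ from $z>B^{-1/2}$. Hence $r(\vs(P),\beta)\asymp r(\vs,\beta)$, and Theorems~\ref{thm:up} and~\ref{thm:low} match.

The laws in the proof have a uniform design and standard Gaussian noise, so knowing $f$ and $\sigma$ would not improve the rate. Their increments are sub-Gaussian. Corollary~\ref{cor} is therefore optimal under the assumptions of \cite{GKP22}, whose condition (H3) we read, as in their proof, as a two-sided bound on the remainder. In the sparse regime the least favorable processes are Gaussian. In the dense regime they are mixtures of two Gaussian processes, and we make no claim there about the Gaussian subclass.

\subsection{The cases of heteroscedastic noise and differentiable sample paths}

Theorem~\ref{thm:up} allows the noise level to be any bounded measurable function of the time and of the signal. In particular, its marginal variance need not be locally constant, as it is in \cite[Section 2.3]{GKP22}. The only exception is (A4). If (A4) fails, the pointwise result still applies, but we do not know the optimal homogeneous rate.

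Differentiable trajectories need no separate procedure. With $\cS=\bigcup_{d\le\bar d}[d+H_{\min},d+1-H_{\min}]$, the estimator learns $d$ and $H$ together, and no derivative of any curve is estimated.

\section{Adaptive optimal estimation}\label{sec:ad}

To remove the dependence on $\beta$, we use Lepski's method \cite{Le}. Let $b_j=\beta_0+j/\log\cN$, for the integers $j\ge0$ such that $b_j\le\beta_1$. For a sufficiently large constant $C_2$, let $I_j$ be the closed interval with center $\hat\vs_{b_j}$ and radius $C_2\,r(\tilde\vs,b_j)$. Define $\hat\vs_{\rm ad}$ as the midpoint of the last nonempty set among $I_0$, $I_0\cap I_1$, $I_0\cap I_1\cap I_2$, and so on.

\begin{theorem}\label{thm:ad}
The following statements hold in both models.
\begin{itemize}
\item[(i)] Suppose that \eqref{adm} holds and $x\ge\log\log\cN$. Then, for every $\beta\in[\beta_0,\beta_1]$ and every law in $\cP(\beta)$,
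\[
\PP\big(|\hat\vs_{\rm ad}-\vs|>C\,r(\vs,\beta)\big)\le e^{-x}.
\]
\item[(ii)] Let $\vs$ and $K$ be as in Theorem~\ref{thm:low}, let $N\cM$ be sufficiently large, and suppose that \eqref{adm} holds with $x=\log\log(N\cM)$. For every estimator $\hat\vs$, there are $\beta\in[\beta_0,\beta_1]$ and $P\in\cP(\beta)$ such that $|\vs(P)-\vs|\le B$ and
\[
P\big(|\hat\vs-\vs(P)|\ge cB\big)\ge\tfrac12 .
\]
Here $B=\{N\cM/\log\log(N\cM)\}^{-\beta/(2\beta+p(\vs))}$, and $c$ may depend on $\vs$.
\end{itemize}
\end{theorem}

Adaptation is thus free at confidence levels above $1-1/\log\cN$. At a fixed confidence level and for sparse designs, it costs exactly an iterated logarithm. Carpentier and Kim \cite{CK} found the same phenomenon for tail indices, and part (ii) follows their strategy of testing many values of the second-order exponent at once.

\appendix

\section{Proof of Theorem~\ref{thm:up}}

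We write $\nu(g)=\int g\,d\nu$ and $\hat g(\omega)=\int e^{-i\omega u}g(u)\,du$, and similarly for measures. For $0<H<1$ and $c_H=\Gamma(2H+1)\sin(\pi H)/(2\pi)$, recall that
\begin{equation}\label{spec}
|u-v|^{2H}=c_H\int|e^{i\omega u}-e^{i\omega v}|^2\,|\omega|^{-2H-1}\,d\omega .
\end{equation}

\begin{lemma}\label{lem:peano}
Let $\nu,\nu'$ be finitely supported signed measures on a cell of length $h$. Suppose that they annihilate polynomials of degree at most $\bar d$ and have total variation at most $C$. Under (A3),
\[
\|\nu(X)\|_4\le Ch^{\vs},\qquad
\Big|\EE[\nu(X)\nu'(X)]-L^2\iint G_\vs(u-v)\,d\nu\, d\nu'\Big|\le Ch^{2\vs+\beta}.
\]
\end{lemma}

\begin{proof}
By Taylor's formula, $\nu(g)=\Phi(g^{(d)})$ for all $g\in C^d$. Here $\Phi=\nu$ if $d=0$. If $d\ge1$, $\Phi$ has the density $u\mapsto\int_{t>u}(t-u)^{d-1}d\nu(t)/(d-1)!$ on the cell. The total variation of $\Phi$ is at most $Ch^d$, and taking $g(t)=t^d$ shows that its total mass is zero. Thus $\nu(X)=\int(X^{(d)}_u-X^{(d)}_{u_0})\,d\Phi(u)$ for any point $u_0$ of the cell, and Minkowski's inequality gives the first bound. Define $\Phi'$ from $\nu'$ in the same way. Since both masses vanish,
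\[
\EE[\nu(X)\nu'(X)]=-\frac12\iint\EE\big[(X^{(d)}_u-X^{(d)}_v)^2\big]\,d\Phi\,d\Phi'.
\]
Moreover, by the definition of $G_\vs$,
\begin{equation}\label{GPhi}
\iint G_\vs(u-v)\,d\nu\,d\nu'=-\frac12\iint|u-v|^{2H}\,d\Phi\,d\Phi'.
\end{equation}
The second bound follows from (A3).
\end{proof}

\begin{lemma}\label{lem:alpha}
There are constants $0<\rho\le1/\{4(\bar d+2)\}$ and $C_1\ge1$ such that, for every design and every $h$, the function $a_h$ is positive on $\cS$, and $\log a_h$ is bounded by $C_1$ and $C_1$-Lipschitz on $\cS$.
\end{lemma}

\begin{proof}
In Case 1, $a_h(s)$ is an average of values of
\[
\alpha(s;u,u')=\iint G_s(t-t')\,d\Lambda_u(t)\,d\Lambda_{u'}(t'),
\]
where $u$ and $u'$ have one point in each slot of $[0,1]$. Let $s=d+H\in\cS$, and let $\Phi\ne0$ be associated with $\Lambda_{u^*}$ as above. If $H<1$, then \eqref{spec} and \eqref{GPhi} give $\alpha(s;u^*,u^*)=c_H\int|\hat\Phi|^2|\omega|^{-2H-1}d\omega>0$. If $H=1$, then $d=\bar d$ and $\alpha(s;u^*,u^*)=(\int t\,d\Phi)^2=\{(\bar d+1)!\}^{-2}$. By continuity and compactness, $c\le\alpha\le C$ if $\rho$ is small enough.

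For some $\kappa>0$, the set $\cS$ is contained in the union of the intervals $[d+\kappa,d+1]$, $0\le d\le\bar d$. On each of them $\partial_s\alpha$ is bounded, and they are at distance at least $\kappa$ from each other. Hence $\alpha$ is Lipschitz in $s$ on $\cS$.

In Case 2, long pairs have $|T-T'|\in[h/2,h]$ and short pairs have $|T-T'|\le h/4$. Therefore $2^{-2s}-4^{-2s}\le a_h(s)\le1$. Finally, $y^{2s}|\log y|$ is bounded for $y\in(0,1]$ and $s\ge\kappa$, which bounds the derivative of $a_h$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:energy}
Consider a block of $n$ curves with law in $\cP(\beta)$. For $h\le\Delta$, let
\[
\eta(h)=h^\beta+n^{-1/2}+(n\cM h^p)^{-1/2}.
\]
There is a constant $c_1>0$ such that, if $\eta(h)\le c_1$, then with probability at least $0.9$,
\[
\big|\log\hat\theta(h)-\log\{L^2h^{2\vs}a_h(\vs)\}\big|\le C\eta(h).
\]
\end{lemma}

\begin{proof}
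Since $L^2a_h(\vs)\asymp1$, it suffices to show that, with probability at least $0.9$, no average is empty and, before any resetting,
\begin{equation}\label{goal}
|\hat\theta(h)-L^2h^{2\vs}a_h(\vs)|\le Ch^{2\vs}\eta(h).
\end{equation}
In both models we have
\begin{equation}\label{count}
nQ(mh)^2h^{4\vs}\asymp n\cM h^p .
\end{equation}

\textbf{Case 1: the design.} The number of times from one sample in a given slot is binomial, with mean at least $2\rho nmh/K$. By Chebyshev's inequality, it is smaller than $R$ with probability at most $2K/(\rho nmh)$. A cell thus fails to be good with probability at most $4(\bar d+2)K/(\rho C_0)=1/200$. By Markov's inequality, $Q'\ge Q/2$ with probability at least $0.99$.

We now condition on the two \emph{unordered} pooled sets of times, and assume that $Q'\ge Q/2$. The measures $\nu_q,\nu'_q$ are then fixed. Their total variations are bounded, the sums of their squared masses are at most $C/R$, and different cells give disjoint supports. In each sample, the pooled times are assigned to the indices $(i,j)$ by a uniform random bijection. The two bijections, the curves and the errors are independent.

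\textbf{Case 1: a variance inequality.} Let $\mathcal G$ be generated by the pooled sets and the curves. A given time belongs to curve $i$ with probability $1/n$, so $\EE(Z_{iq}\mid\mathcal G)=\nu_q(X_i)$. Put
\[
\xi_{iq}=Z_{iq}-\nu_q(X_i),\qquad V_{iq}=n\sum_t\nu_q(\{t\})^2\{1+X_i(t)^2\},
\]
and define $\xi'_{iq},V'_{iq}$ from the second sample. The arrays $\xi$ and $\xi'$ are independent given $\mathcal G$. We claim that, for any $\mathcal G$-measurable coefficients $\gamma_{iq}$,
\begin{equation}\label{var}
\EE\Big[\Big(\sum_{i,q}\gamma_{iq}\xi_{iq}\Big)^2\Bigm|\mathcal G\Big]\le C\sum_{i,q}\gamma_{iq}^2V_{iq}.
\end{equation}
Given $\mathcal G$ and the bijection, the errors are independent and centered. They contribute at most $K^2n\sum_{i,q}\gamma_{iq}^2\sum_t\nu_q(\{t\})^2$ to the left side. The signal part of $\sum\gamma_{iq}Z_{iq}$ equals $\sum_{i,j}\phi_i(T_{ij})$, where $\phi_i(t)=n\sum_q\gamma_{iq}\nu_q(\{t\})X_i(t)$. For a uniform random permutation $\pi$ of $\{1,\dots,a\}$ and any array $\phi$, Hoeffding's variance formula \cite{Ho} gives
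\[
\Var\sum_l\phi(l,\pi(l))\le\frac1{a-1}\sum_{l,l'}\phi(l,l')^2 .
\]
Take $a=nm$ and use the disjointness of the supports. The signal part has conditional variance at most
\[
\frac{m}{nm-1}\,n^2\sum_{i,q}\gamma_{iq}^2\sum_t\nu_q(\{t\})^2X_i(t)^2\le2\sum_{i,q}\gamma_{iq}^2V_{iq}.
\]
This proves \eqref{var}. The same bound holds for the second sample. Moreover, by (A2), the $L^2$ norms of $V_{iq}$ and $V'_{iq}$ are at most $Cn/R\le C/(mh)$.

\textbf{Case 1: conclusion.} Write $\hat\theta(h)=S_0+S_1+S_2+S_3$, where the four terms are the averages over $(i,q)$ of
\[
\nu_q(X_i)\nu_q'(X_i),\qquad \xi_{iq}\nu_q'(X_i),\qquad \nu_q(X_i)\xi'_{iq},\qquad \xi_{iq}\xi'_{iq}.
\]
The term $S_0$ is an average of $n$ independent variables. By Lemma~\ref{lem:peano}, its mean is within $Ch^{2\vs+\beta}$ of $L^2h^{2\vs}a_h(\vs)$, and its variance is at most $Ch^{4\vs}/n$. By \eqref{var}, Lemma~\ref{lem:peano} and the Cauchy--Schwarz inequality,
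\[
\EE S_1^2+\EE S_2^2\le\frac{Ch^{2\vs}}{nQmh}\le Ch^{4\vs}\Big\{\frac1{nQ}+\frac1{nQ(mh)^2h^{4\vs}}\Big\}.
\]
For $S_3$, condition also on the second sample and apply \eqref{var} with $\gamma=\xi'$. Then use $\EE(\xi_{iq}'^{\,2}\mid\mathcal G)\le CV'_{iq}$, which is a special case of \eqref{var}. This gives
\[
\EE S_3^2\le\frac{C}{(nQ')^2}\sum_{i,q}\EE[V_{iq}V'_{iq}]\le\frac C{nQ(mh)^2}.
\]
By \eqref{count} and Chebyshev's inequality, \eqref{goal} holds with conditional probability at least $0.99$.

\textbf{Case 2.} Since $nmh<C_0$ and $M\le3m$, we have $n\cM h^p\le9C_0^2h^{p-2}$. If $c_1<1/(3C_0)$, the condition $\eta(h)\le c_1$ forces $p<2$. We are therefore in the homogeneous model with $\vs<1/4$. In particular $d=0$, and $\sigma$ is constant by (A4).

We treat the long pairs; the argument for the short ones is identical. Let $W_i$ be the number of long pairs kept on curve $i$, and put $W=\sum_iW_i$ and $\bar W=\EE W_i$. Since $mh\le C_0$, a given quarter of a cell contains one of $m$ independent times with probability at least $1-e^{-mh/(4K)}\ge cmh$. Hence $\bar W\ge cQ(mh)^2$, and $n\bar W h^{4\vs}\ge c\,n\cM h^p$ by \eqref{count}.

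The events that two disjoint intervals are occupied are negatively correlated, because $(1-y-y')^m\le(1-y)^m(1-y')^m$. The two samples being independent, it follows that $\Var W_i\le\bar W$. If $c_1$ is small enough, the Chebyshev and Markov inequalities show that, with probability at least $0.98$,
\[
W\ge n\bar W/2\qquad\text{and}\qquad\sum_iW_i^2\le100\,n(\bar W^2+\bar W).
\]
Condition on such a design. The average of $(Y-Y')^2$ has mean equal to $2\sigma^2$ plus the average of $L^2|T-T'|^{2\vs}$, up to an error $Kh^{2\vs+\beta}$. The pairs are disjoint, so the errors contribute at most $C/W$ to its variance. The curves are independent, so by (A3) they contribute at most $Ch^{4\vs}\sum_iW_i^2/W^2$. The variance is thus at most
\[
C\{(n\bar W)^{-1}+h^{4\vs}/n\}\le Ch^{4\vs}\eta(h)^2.
\]
Apply Chebyshev's inequality at level $0.01$ to each of the two averages, and subtract. The term $2\sigma^2$ cancels, and \eqref{goal} holds with probability at least $0.94$.
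\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:up}]
By \eqref{adm}, $n\asymp N/x$ and $\cN\ge(N/x)^{1/2}$. Both $n$ and $\cN$ are therefore as large as we wish if $C_*$ is large. If each of $k$ independent variables lies in a given interval with probability at least $0.8$, Hoeffding's inequality shows that their median lies outside it with probability at most
\[
e^{-0.18k}\le\pi_x:=e^{-2x}/(2+\beta_1).
\]

\textbf{The pilot.} We have $h_0\le\Delta$, and $\cN h_0^p\ge h_0^{-2\beta_1}$ because $p\le\bar p-2\beta_1$. Thus $\eta(h_0)\le c_1$. By Lemmas~\ref{lem:alpha} and~\ref{lem:energy}, the event
\[
\mathcal E=\{|\tilde\vs-\vs|\le C/\log\cN\}
\]
has probability at least $1-\pi_x$. We condition on the first $k$ blocks and assume that $\mathcal E$ holds.

\textbf{The scales.} Let $h_*=\cN^{-1/(2\beta+p)}$. Then
\begin{equation}\label{hstar}
h_*^\beta=B=(\cN h_*^p)^{-1/2},\qquad \cM h_*^p=z^2 .
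\end{equation}
The scales \eqref{scales} satisfy $h<h'\le h_0\le\Delta$. Since $\cM\le\cN$, on $\mathcal E$ we have $h'\asymp h_*$ and $h\asymp\min(h_*,\cM^{-1/p})=h_*\min(1,z^{-2/p})$. Consequently
\[
\eta(h)+\eta(h')\le C\big(B+\sqrt{x/N}\big)\le c_1 .
\]
Moreover, $\ell=\log(h'/h)$ is at least $\max\{2C_1,(2/p)\log z-C\}$, hence at least $c\log(e+z)$.

\textbf{The inversion.} Let $\Psi(s)=2s\ell+\log\{a_{h'}(s)/a_h(s)\}$. By Lemma~\ref{lem:alpha},
\[
|\Psi(s)-\Psi(\vs)|\ge(2\ell-2C_1)|s-\vs|\ge\ell|s-\vs|,\qquad s\in\cS .
\]
On each of the last $k$ blocks, with probability at least $0.8$, Lemma~\ref{lem:energy} bounds the value of \eqref{contrast} at $s=\vs$ by $C\{\eta(h)+\eta(h')\}$. The minimizer does at least as well, and so
\[
|\hat s(h,h')-\vs|\le\frac{C\,(B+\sqrt{x/N})}{\log(e+z)}\le Cr .
\]
The median satisfies the same bound, except with conditional probability $\pi_x$. As $2\pi_x\le e^{-x}$, the proof is complete.
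\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Rescale time to $[0,1]$. Let $J$ be a closed subinterval of the window of \cite{GKP22}, containing $t_0$, with $\Delta\asymp1/\log\mu$. For large $\mu$, $f\ge f(t_0)/2$ on $J$. Put $M=\lfloor\mu/4\rfloor$. Retain curve $i$ if $M_i\ge2M$ and one of its first $M$ times lies in $J$. This has probability at least $3/4$ for large $\mu$. At least $N/2$ curves are therefore retained, except with probability $e^{-cN}\le e^{-x-1}$.

For a retained curve, let $(Y^\circ,T^\circ)$ be its first observation with $T^\circ\in J$. Subtract $Y^\circ$ from the observations numbered $M+1,\dots,2M$, and keep only these. They follow model \eqref{model} with the process $X_t-Y^\circ$, which is independent of the kept times and errors. This process has the same increments as $X$, and its fourth moments are bounded on $J$. Given the set of retained curves, (A1)--(A4) thus hold for a suitable $K$. The last condition in \eqref{adm} holds for large $\mu$. Apply Theorem~\ref{thm:up} to $\lceil N/2\rceil$ retained curves, with $x+1$ in place of $x$.
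\end{proof}

\section{Proof of Theorem~\ref{thm:low}}

In this section $\vs=d+H$ is an interior point of $\cS$, so that $0<H<1$. Constants may depend on $\vs$, but not on $K$. The design is uniform on $[0,1]$, $\sigma\equiv1$, and the errors are standard Gaussian.

The alternative changes the regularity at all lags below $h'$. At lags below $h$, the change is hidden by the noise. Between $h$ and $h'$, it is produced by slightly tilting the weights of a mixture.

\begin{lemma}\label{lem:two}
There are constants $c_0$ and $K_0$ with the following property. Let $0<h\le h'\le1$ and $\ell=1+\log(h'/h)$. Let $w=\max(\Delta,h')$ in the homogeneous model and $w=h'$ in the pointwise model. If $0<\delta\le c_0\min(h'^{\,\beta},1/\ell)$ and $K\ge K_0$, there are laws $P_0,P_1\in\cP(\beta)$, with regularities $\vs$ and $\vs-\delta$, such that
\[
\KL(P_1,P_0)\le CN(\delta\ell)^2\big(\one_{h<h'}+M^2wh^{4\vs+1}\big).
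\]
If $h=h'$, both processes are Gaussian, and $P_0$ does not depend on $h$, $\delta$ or $\beta$.
\end{lemma}

\begin{proof}
We take $c_0\le H/2$, and small enough that $\vs-\delta\in\cS$.

\textbf{The perturbation.} Let $\chi$ be smooth and even, with $\one_{[-1,1]}\le\chi\le\one_{[-2,2]}$. Define
\[
F=h'^{\,2\delta}G_{\vs-\delta}-G_\vs,\qquad D=\chi(\cdot/h')F,\qquad D_1=\chi(\cdot/h)F,\qquad D_2=D-D_1 .
\]
The mean value theorem in $\delta$ gives, for $u\ne0$ and $0\le j\le2d+4$,
\begin{equation}\label{Fj}
|F^{(j)}(u)|\le C\delta\,|u|^{2\vs-j}\big(1+\big|\log(h'/|u|)\big|\big)\max(1,h'/|u|)^{2\delta}.
\end{equation}
Since $\delta\le H/2$ and $(h'/h)^{2\delta}\le e^{2c_0}$, we deduce that
\begin{align}
|D^{(j)}(u)|&\le C\delta\,h'^{\,2\vs-j}\,\one_{|u|\le2h'},&&j\le2d,\label{D0}\\
|D_1(u)|&\le C\delta\ell\,h^{2\vs}\,\one_{|u|\le2h},&&D_1(0)=0,\label{D1}\\
|D_2^{(j)}(u)|&\le C\delta\ell\,|u|^{2\vs-j}\,\one_{h\le|u|\le2h'},&&j\le2d+4.\label{D2}
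\end{align}

\textbf{Fourier bounds.} Let $\psi(\omega)=(1/h'+|\omega|)^{-2\vs-1}$. We claim that
\begin{equation}\label{four}
\hat D\ge-C\delta\,\psi,\qquad|\hat D_2|\le C\delta\ell\,\psi .
\end{equation}
For $|\omega|\le1/h'$, this follows by integrating \eqref{D0} and \eqref{D2}. Let $|\omega|>1/h'$ and $j=2d+4>2\vs+1$. By \eqref{D2}, the function $\chi(\omega\,\cdot)D_2$ has $L^1$ norm at most $C\delta\ell|\omega|^{-2\vs-1}$. The $j$-th derivative of $\{1-\chi(\omega\,\cdot)\}D_2$ has $L^1$ norm at most $C\delta\ell|\omega|^{j-2\vs-1}$. Integration by parts gives the bound on $\hat D_2$.

By \eqref{spec}, the distributional Fourier transform of $G_\vs$ equals $2\pi c_H|\omega|^{-2\vs-1}$ away from the origin. Hence, for $|\omega|>1/h'$,
\[
\hat F(\omega)=2\pi|\omega|^{-2\vs-1}\big\{c_{H-\delta}(h'|\omega|)^{2\delta}-c_H\big\}\ge-C\delta|\omega|^{-2\vs-1}.
\]
The function $F-D$ is smooth and, by \eqref{Fj}, its $j$-th derivative has $L^1$ norm at most $C\delta h'^{\,2\vs+1-j}$. Its Fourier transform is therefore at most $C\delta|\omega|^{-2\vs-1}$ in modulus for $|\omega|>1/h'$. This proves \eqref{four}, and also shows that $\hat D$ is integrable.

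\textbf{The covariances.} With $E_\omega(t)=e^{i\omega t}-\sum_{j\le d}(i\omega t)^j/j!$, define
\[
\Sigma(s,t)=c_H\int\frac{e^{i\omega(s-t)}}{\max(1,|\omega|)^{2\vs+1}}\,d\omega+c_H\int_{-1}^1E_\omega(s)\overline{E_\omega(t)}\,\big(|\omega|^{-2\vs-1}-1\big)\,d\omega .
\]
Both terms are real covariance kernels. By \eqref{spec}, the $d$-th derivative of a centered Gaussian process with covariance $\Sigma$ has mean squared increments $|u-v|^{2H}$. Let $\zeta(t)=\chi((t-t_0)/w)$ and
\[
A(s,t)=\zeta(s)\zeta(t)D(s-t).
\]
Define $A_1$ and $A_2$ in the same way from $D_1$ and $D_2$.

For a finitely supported real measure $\nu$, we have $\iint A\,d\nu\,d\nu=(2\pi)^{-1}\int\hat D\,|\widehat{\zeta\nu}|^2$, and similarly for $A_2$. The Cauchy--Schwarz inequality gives $|\widehat{\zeta\nu}|^2\le C\,|\hat\zeta|*|\hat\nu|^2$. Also $\psi(\omega+\omega')\le\psi(\omega)(1+h'|\omega'|)^{2\vs+1}$, and $\int|\hat\zeta(\omega')|(1+h'|\omega'|)^{2\vs+1}d\omega'\le C$ because $h'\le w$. Therefore
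\[
\int\psi\,|\widehat{\zeta\nu}|^2\le C\int\psi\,|\hat\nu|^2\le C\iint\Sigma\,d\nu\,d\nu .
\]
Together with \eqref{four}, this yields a constant $C_3$ such that, in the order of positive semidefinite kernels,
\[
A\succeq-C_3\delta\,\Sigma,\qquad-C_3\delta\ell\,\Sigma\preceq A_2\preceq C_3\delta\ell\,\Sigma .
\]
Put $\lambda=4C_3\delta\ell$, and decrease $c_0$ so that $\lambda\le1/2$. Then the four kernels
\[
\Sigma_0^\pm=\Sigma\pm A_2/\lambda,\qquad\Sigma_1^\pm=\Sigma_0^\pm+A_1=\Sigma+A+(\pm1/\lambda-1)A_2
\]
are all $\succeq\Sigma/2$, and hence are covariances. Their derivatives $\partial_s^d\partial_t^d$ are H\"older continuous, so the corresponding Gaussian processes have $C^d$ versions.

Under $P_0$, each curve is centered Gaussian with covariance $\Sigma_0^\pm$, the sign being drawn with probabilities $1/2$. Under $P_1$, its covariance is $\Sigma_1^\pm$, with probabilities $(1\pm\lambda)/2$. The overall covariances are thus $\Sigma$ and $\Sigma+A$. If $h=h'$, then $A_2=0$ and the sign plays no role.

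\textbf{Membership in $\cP(\beta)$.} Under $P_0$, the second bound in (A3) holds with $L=1$ and no remainder. Under $P_1$, with $\mathcal A=\partial_s^d\partial_t^dA$,
\[
\EE\big[(X^{(d)}_u-X^{(d)}_v)^2\big]=|u-v|^{2H}+\mathcal A(u,u)+\mathcal A(v,v)-2\mathcal A(u,v).
\]
Let $u,v\in J$ and $\varrho=\varrho(u,v)$. If $\varrho\le h'$, all the cutoffs equal one, with vanishing derivatives, and the right side is exactly $h'^{\,2\delta}|u-v|^{2(H-\delta)}$.

Suppose that $\varrho>h'$. By \eqref{D0} and $w\ge h'$, we have $|\mathcal A|\le C\delta h'^{\,2H}$. By \eqref{Fj} with $j=2d$, and since $|u-v|\le\varrho$,
\[
\big||u-v|^{2H}-h'^{\,2\delta}|u-v|^{2(H-\delta)}\big|\le C\delta\varrho^{2H}\{1+\log(\varrho/h')\}.
\]
Both bounds are at most $C\delta(\varrho/h')^\beta\varrho^{2H}\le C\varrho^{2(H-\delta)+\beta}$. The second bound in (A3) therefore holds with exponent $H-\delta$ and $L=h'^{\,\delta}$. Moreover $L\asymp1$, because $\delta\le h'^{\,\beta_0}$.

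Finally, each Gaussian component has weight at least $1/4$. The variance of any linear functional under a component is thus at most four times its overall variance. Consequently the values of $X$ and the increments of $X^{(d)}$ are sub-Gaussian, with norms bounded by a constant times their $L^2$ norms. This gives the fourth-moment bounds in (A2) and (A3).

\textbf{The divergence.} Revealing the signs can only increase the divergence. One sign contributes at most $\lambda^2$, and nothing needs to be revealed if $h=h'$. Given the sign and the times, the observations on one curve are centered Gaussian. Their covariance matrices satisfy $\Omega_0,\Omega_1\succeq\mathrm{Id}$, and $U=\Omega_1-\Omega_0$ has entries $A_1(T_{ij},T_{ij'})$. The divergence between the two Gaussian laws is bounded by its symmetrized version,
\[
\tfrac12\operatorname{tr}\big(U\Omega_0^{-1}U\Omega_1^{-1}\big)\le\tfrac12\sum_{j,j'}U_{jj'}^2 .
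\]
By \eqref{D1}, the diagonal of $U$ vanishes, and each other entry has second moment at most $Cwh\,(\delta\ell h^{2\vs})^2$. Summing over the $N$ curves completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Let $h_*$ be as in \eqref{hstar}. By \eqref{adm}, $h_*\le\Delta$. Let $c_2\le c_0$ be a small constant.

If $z\le1$, take $h=h'=h_*$ and $\delta=c_2B$, so that $\delta\asymp r$. In both models $M^2wh^{4\vs+1}=\cM h_*^p=z^2$. Lemma~\ref{lem:two} gives $\KL(P_1,P_0)\le Cc_2^2NB^2z^2=Cc_2^2x$.

If $z>1$, take
\[
h'=(x/N)^{1/(2\beta)}=z^{1/\beta}h_*,\qquad h=(M^2w)^{-1/(4\vs+1)},\qquad\delta=c_2\sqrt{x/N}/\ell .
\]
In the pointwise model, $(h'/h)^{4\vs+1}=\cM h'^{\,p}=z^{2+p/\beta}$. In the homogeneous model there is an additional factor $w/\Delta\in[1,z^{1/\beta}]$. In both cases $h<h'$ and $\ell\asymp\log(e+z)$. Since $B=\sqrt{x/N}/z$, it follows that $\delta\asymp r$. Lemma~\ref{lem:two} applies and gives $\KL(P_1,P_0)\le2Cc_2^2x$.

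Choose $c_2$ so that $\KL(P_1,P_0)\le x$ in both cases. Any test between $P_0$ and $P_1$ has an error probability at least $\frac14e^{-\KL(P_1,P_0)}$ under one of them \cite[Theorem 2.2]{Ts}. Under that law, $|\hat\vs-\vs(P)|\ge\delta/2$ with probability at least $e^{-x}/4$.
\end{proof}

\section{Proof of Theorem~\ref{thm:ad}}

\begin{proof}[Proof of (i)]
Since $\varrho\le1$, we have $\cP(\beta)\subset\cP(b_j)$ whenever $b_j\le\beta$. Let $j^*$ be the largest such index. The rate $r$ is increasing in $B$, and changes by a bounded factor when $B$ does. Hence $r(\vs,b_{j^*})\asymp r(\vs,\beta)$ and, on the event $\mathcal E$ from the proof of Theorem~\ref{thm:up}, $r(\tilde\vs,b_j)\asymp r(\vs,b_j)$ for all $j$.

The pilot is common to all the estimators $\hat\vs_{b_j}$. If $C_2$ is large enough, the proof of Theorem~\ref{thm:up} therefore shows that $\mathcal E$ holds and $\vs\in I_j$ for all $j\le j^*$, except with probability
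\[
(2+\beta_1\log\cN)\,\pi_x\le(2+\beta_1)e^x\pi_x=e^{-x}.
\]
On this event $I_0\cap\dots\cap I_{j^*}$ is nonempty. Both $\hat\vs_{\rm ad}$ and $\vs$ then belong to $I_{j^*}$, whose length is at most $Cr(\vs,\beta)$.
\end{proof}

\begin{proof}[Proof of (ii)]
As $\beta$ ranges over $[\beta_0,\beta_1]$, $\log B$ covers an interval of length at least $c\log\cN$. We can thus choose $a\ge c\log\cN$ values of $\beta$ whose rates $B_1,\dots,B_a$ satisfy $B_{j+1}=B_j/4$. For $N\cM$ large, $\log a\ge x/2$ and $a\ge16$.

For each of these values, apply Lemma~\ref{lem:two} with $h=h'=h_*$ and $\delta_j=c_2B_j$. We obtain laws $P_1,\dots,P_a$ with regularities $\vs-\delta_j$, and a common law $P_0$. As in the proof of Theorem~\ref{thm:low}, $\KL(P_j,P_0)\le Cc_2^2x$, which is at most $(\log a)/4$ for small $c_2$.

The events $F_j=\{|\hat\vs-(\vs-\delta_j)|<\delta_j/2\}$ are disjoint. By Fano's inequality,
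\[
\frac1a\sum_{j=1}^aP_j(F_j)\le\frac{\max_j\KL(P_j,P_0)+\log2}{\log a}\le\frac12 .
\]
Hence $P_j(F_j)\le1/2$ for some $j$, which is the claim.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{CK} A. Carpentier and A. K. H. Kim. Adaptive and minimax optimal estimation of the tail coefficient. \emph{Statist. Sinica}, 25:1133--1144, 2015.

\bibitem{GRS} L. Giraitis, P. M. Robinson and A. Samarov. Rate optimal semiparametric estimation of the memory parameter of the Gaussian time series with long-range dependence. \emph{J. Time Ser. Anal.}, 18:49--60, 1997.

\bibitem{GH} A. Gloter and M. Hoffmann. Estimation of the Hurst parameter from discrete noisy data. \emph{Ann. Statist.}, 35:1947--1974, 2007.

\bibitem{GKP22} S. Golovkine, N. Klutchnikoff and V. Patilea. Learning the smoothness of noisy curves with application to online curve estimation. \emph{Electron. J. Stat.}, 16, 2022. arXiv:2009.03652.

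\bibitem{GKP25} S. Golovkine, N. Klutchnikoff and V. Patilea. Adaptive estimation of irregular mean and covariance functions. \emph{Bernoulli}, 31, 2025. arXiv:2108.06507.

\bibitem{HW} P. Hall and A. H. Welsh. Best attainable rates of convergence for estimates of parameters of regular variation. \emph{Ann. Statist.}, 12:1079--1084, 1984.

\bibitem{Ho} W. Hoeffding. A combinatorial central limit theorem. \emph{Ann. Math. Statist.}, 22:558--566, 1951.

\bibitem{IL} J. Istas and G. Lang. Quadratic variations and estimation of the local H\"older index of a Gaussian process. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 33:407--436, 1997.

\bibitem{KW} J. T. Kent and A. T. A. Wood. Estimating the fractal dimension of a locally self-similar Gaussian process by using increments. \emph{J. Roy. Statist. Soc. Ser. B}, 59:679--699, 1997.

\bibitem{Le} O. V. Lepski. On a problem of adaptive estimation in Gaussian white noise. \emph{Theory Probab. Appl.}, 35:454--466, 1990.

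\bibitem{MPV} H. Maissoro, V. Patilea and M. Vimond. Adaptive estimation for weakly dependent functional times series. arXiv:2403.13706.

\bibitem{MW} F. Mies and B. Wilkens. Rough Hurst function estimation. arXiv:2511.10103.

\bibitem{NY} A. S. Nemirovsky and D. B. Yudin. \emph{Problem Complexity and Method Efficiency in Optimization}. Wiley, 1983.

\bibitem{SH} J. Shen and T. Hsing. Hurst function estimation. \emph{Ann. Statist.}, 48:838--862, 2020.

\bibitem{Sz} G. Szymanski. Optimal estimation of the rough Hurst parameter in additive noise. arXiv:2205.13035.

\bibitem{Ts} A. B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.

\bibitem{WPK} S. G. W. Wang, V. Patilea and N. Klutchnikoff. Adaptive functional principal components analysis. arXiv:2306.16091.

\bibitem{YMW} F. Yao, H.-G. M\"uller and J.-L. Wang. Functional data analysis for sparse longitudinal data. \emph{J. Amer. Statist. Assoc.}, 100:577--590, 2005.

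\end{thebibliography}

\end{document}
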